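# Phonon nodes in pinned anharmonic lattices: anomalous heat conduction in spite of a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective phonon theory predicts normal heat conduction whenever an on-site potential opens a gap in the phonon spectrum. We show rigorously that this criterion fails for lattices with more than one displacement component, and we replace it for lattices that contain a harmonic subsystem. For these we prove a Debye inequality with explicit relaxation times, valid at every temperature and anharmonicity. It gives a divergent Green–Kubo conductivity for a deterministic nearest-neighbour $\phi^4$ chain with three components. For two components, with random velocity flips on the anharmonic one, we prove upper bounds as well. Between heat baths, the conductivity is bounded in the length $N$ if and only if the coupling between the components has no zero. For an open set of nearest-neighbour $\phi^4$ and Frenkel–Kontorova chains it is of exact order $N^{1/2}$.

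---

Which one-dimensional lattices obey Fourier's law is a long-standing question [1]. Simulations find a conductivity that diverges with length in the Fermi–Pasta–Ulam chain, and a finite one in the Frenkel–Kontorova (FK) and $\phi^4$ chains [2]. Li, Tong and Li [3] explained the difference with a heuristic Debye formula in which the relaxation time of an effective phonon is proportional to its period. An on-site potential opens a gap and bounds all these times, and they concluded that it implies Fourier's law. The gap has since been restated as a sufficient condition [4]. An apparent exception, the pinned Toda chain, turned out to be a long crossover [5]. Rigorous results on anharmonic chains with conservative noise on all momenta also give a finite Green–Kubo conductivity when momentum is not conserved [6, 7].

A different source of anomalous transport is known for lattice fermions. Scattering may vanish at a special wave number, called a node [8]. For a node of order $m$, Wang, Ren, Gopalakrishnan and Vasseur [9] obtained a Mazur-type lower bound $t^{1-1/m}$ on the charge diffusion constant at infinite temperature. Huang, Wang, Ren and Fang [10] observed that nodes arise when a free band hybridizes with an interacting one, and derived a conductance $N^{-1/2m}$ in the Drude approximation. The nodal mechanism and these exponents are due to those authors.

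In this Letter we carry the mechanism over to heat conduction in classical pinned lattices and prove its consequences with no kinetic or mean-field approximation. We obtain a Debye inequality with constant one, Eq. (8), and a two-sided Debye formula, Eq. (13). We then bound the conductivity of a finite chain between heat baths from both sides, Eq. (14). To our knowledge this is the first proof of an anomalous length exponent in a pinned anharmonic lattice.

We consider $N$ atoms of unit mass with displacements $q_x=(y_x,z_x)\in\mathbb R^{d-1}\times\mathbb R$ and momenta $p_x=(u_x,w_x)$, where $d\ge2$. The Hamiltonian is

$$
H=\tfrac12|p|^2+\tfrac12\,q\cdot Dq+\sum_xW(z_x),\qquad D=\begin{pmatrix}B&C\\ C^{T}&D_z\end{pmatrix}. \tag{1}
$$

Here $D=\mathcal D(\Lambda)$, where $(\Lambda q)_x=2q_x-q_{x+1}-q_{x-1}$ and $\mathcal D(s)$ is a polynomial with real symmetric $d\times d$ coefficients. Pinning means $\mathcal D(s)\ge a>0$ for $0\le s\le4$. The ends are periodic or fixed ($q_0=q_{N+1}=0$). We write $D(k)$, $B(k)$, $C(k)$ for the values at $s=2-2\cos k$.

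The case $\mathcal D(s)=A+sK$, with $A,K>0$, is the nearest-neighbour Hamiltonian of Ref. [3] with vector displacements:

$$
V(r)=\tfrac12\,r\cdot Kr,\qquad U(q)=\tfrac12\,q\cdot Aq+W(z). \tag{2}
$$

The potential $W$ is smooth and of one of two types:

- even and convex with polynomially bounded derivatives, as in the $\phi^4$ model;
- bounded together with its derivatives, as in the FK model.

Its strength is arbitrary. For convex $W$ the effective phonon correction $\langle zW'(z)\rangle/\langle z^2\rangle$ is nonnegative. The gap therefore persists, and the reasoning of Ref. [3] predicts a finite conductivity.

The generator of the dynamics is $L=\mathcal A+\mathcal N$, where $\mathcal A$ is the Liouville operator. The noise $\mathcal N$ reverses each $w_x$ at rate $\nu\ge0$, which conserves energy. For fixed ends it also contains the Langevin baths $\gamma\sum_{i=1,N}(T\nabla_{p_i}^2-p_i\cdot\nabla_{p_i})$ with $\gamma>0$. A ring with $\nu=0$ is purely Hamiltonian. In the Gibbs average $\langle\cdot\rangle$ at temperature $T$, the operator $\mathcal A$ is antisymmetric and $\mathcal N$ is symmetric and nonpositive.

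Let $X$ be the matrix of multiplication by $x$. With local energies $H_x=\frac12|p_x|^2+\frac12q_x\cdot(Dq)_x+W(z_x)$, the total heat flux is

$$
J=\mathcal A\sum_xxH_x=\tfrac12\,p\cdot D^\sharp q,\qquad D^\sharp=[D,X]. \tag{3}
$$

On the ring we use the last expression, with $D^\sharp_{xx'}=(x'-x)D_{xx'}$ and $x'-x$ the signed distance. All conductivities below are multiples of

$$
I(\lambda)=\int_0^\infty e^{-\lambda t}\langle J(t)J(0)\rangle\,dt=\langle J(\lambda-L)^{-1}J\rangle .
$$

We estimate $I$ by two standard variational bounds [11]. Put $\|f\|_\pm^2=\langle f(\lambda-\mathcal N)^{\pm1}f\rangle$. For $\varphi$ odd in $p$,

$$
I\ \ge\ \frac{\langle J\varphi\rangle^2}{\|\varphi\|_+^2+\|\mathcal A\varphi\|_-^2}. \tag{4}
$$

For $f$ odd in $p$, let $\mathrm{cost}(f)$ be the infimum of $\|\varphi\|_+^2+\|\chi\|_-^2$ over decompositions $f=\mathcal A\varphi+\chi$ with $\varphi$ even in $p$. Its square root is subadditive, and

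$$
I\le\mathrm{cost}(J). \tag{5}
$$

To see this, split $\psi=(\lambda-L)^{-1}J$ into parts $\psi_o,\psi_e$ that are odd and even in $p$. Then $I=\|\psi_o\|_+^2+\|\psi_e\|_+^2$, and

$$
\langle J\varphi\rangle=\langle\psi(\lambda-\mathcal N)\varphi\rangle+\langle\psi\,\mathcal A\varphi\rangle .
$$

For odd $\varphi$, Cauchy–Schwarz gives (4). For even $\varphi$ the left side vanishes. Hence $I=\langle\psi_o\chi\rangle-\langle\psi_e(\lambda-\mathcal N)\varphi\rangle$, which gives (5). These steps are legitimate because smooth compactly supported functions form a core of $L$, by mollification and a cutoff in $H$. Our test functions are smooth and polynomially bounded.

The anharmonicity is removed from the estimates by a change of variables. Set

$$
E=B^{-1}C,\qquad Y=y+Ez,\qquad \Phi(z)=\tfrac12z\cdot(D_z-C^TB^{-1}C)z+\sum_xW(z_x),
$$

and let $G=\nabla\Phi$. The potential energy becomes $\frac12Y\cdot BY+\Phi(z)$. So $u,w,Y,z$ are independent in equilibrium, and the first three are centred Gaussian with covariances $T$, $T$ and $TB^{-1}$. The equations of motion are

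$$
\mathcal AY=u+Ew,\qquad \mathcal Au=-BY,\qquad \mathcal Az=w,\qquad \mathcal Aw=-C^TY-G. \tag{6}
$$

Thus $(u,Y)$ is a harmonic lattice driven only through $w$. The flips multiply a function linear in $w$ by $-2\nu$, so

$$
\|f\|_-^2\le\frac{\langle f^2\rangle}{\lambda+2\nu}\qquad\text{for $f$ linear in $w$.} \tag{7}
$$

Now take the ring. Let $\omega_n(k)^2$ and $e_n(k)$ be the analytic eigenvalues and real orthonormal eigenvectors of $B(k)$, and put

$$
v_n=\frac{d\omega_n}{dk},\qquad \Gamma_n=\frac{|e_n\cdot C(k)|}{\omega_n}.
$$

Hats denote unitary Fourier transforms. For $0<k<\pi$ define

$$
Q_{kn}=\mathrm{Im}\big[\overline{(e_n\cdot\hat u_k)}\,(e_n\cdot\hat Y_k)\big].
$$

By (6),

$$
\mathcal AQ_{kn}=\omega_n^{-2}(e_n\cdot C)\,\mathrm{Im}\big[\overline{(e_n\cdot\hat u_k)}\,\hat w_k\big].
$$

The $Q_{kn}$ are mutually orthogonal, as are the $\mathcal AQ_{kn}$, and $\mathcal NQ_{kn}=0$. Also $J=\sum_{0<k<\pi}\mathrm{Im}[\overline{\hat p_k}\cdot D'(k)\hat q_k]$, with the prime denoting $d/dk$. Only its $u$–$Y$ part overlaps with $Q_{kn}$. Gaussian integration and the identity $e_n\cdot B'e_n=2\omega_nv_n$ give

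$$
\langle Q_{kn}^2\rangle=\frac{T^2}{2\omega_n^2},\qquad \langle(\mathcal AQ_{kn})^2\rangle=\Gamma_n^2\langle Q_{kn}^2\rangle,\qquad \langle JQ_{kn}\rangle=\frac{T^2v_n}{\omega_n}.
$$

Insert the optimal linear combination of the $Q_{kn}$ in (4), use (7), and let $N\to\infty$. The Green–Kubo conductivity with time cutoff $\tau$ then obeys

$$
\boxed{\ \kappa(\tau):=\liminf_{N\to\infty}\frac{I(1/\tau)}{NT^2}\ \ge\ \sum_n\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,v_n^2\,\tau_n,\qquad \frac1{\tau_n}=\frac1\tau+\frac{\Gamma_n^2}{1/\tau+2\nu}.\ } \tag{8}
$$

Equation (8) is our first result. It has the Debye form, but it is an exact inequality whose right side depends on neither $T$ nor $W$. The relaxation time is governed by the coupling $\Gamma_n$, which can vanish at a positive frequency. We call a zero of $\Gamma_n$ a node. We now apply (8) to deterministic lattices, and then show that it has the correct order of magnitude when flips are present.

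**Systems without Bulk Noise.** For $\nu=0$ we have $\tau_n=\tau/(1+\tau^2\Gamma_n^2)$. Suppose that $\Gamma_n=O(|k-k_*|^m)$ and $v_n(k_*)\ne0$. Then $\tau_n\ge\tau/2$ on an interval of length of order $\tau^{-1/m}$, so $\kappa(\tau)\ge\mathrm{const}\cdot\tau^{1-1/m}$ for $\tau\ge1$.

Every order $m$ occurs with nearest-neighbour springs. In (2) take the tridiagonal matrices

$$
K_{jj}=4,\quad K_{j,j\pm1}=2,\qquad A_{jj}=j+1,\quad A_{j,j\pm1}=-1. \tag{9}
$$

Both are positive definite, and $A\ge1$. With $\epsilon=\frac32-2\cos k$,

$$
D(k)=\mathrm{diag}(4,5,\dots,d+3)+\epsilon K .
$$

Let $f$ be the unit eigenvector of $B(k)$ whose eigenvalue $\omega^2$ equals $4$ at $\epsilon=0$. For $2\le j\le d-1$, and with $f_d=0$, it satisfies

$$
(j+3+4\epsilon-\omega^2)f_j=-2\epsilon(f_{j-1}+f_{j+1}).
$$

Working down from $j=d-1$ gives $f_j=O(\epsilon f_{j-1})$ for small $\epsilon$. Hence $\Gamma=2|\epsilon f_{d-1}|/\omega=O(|\epsilon|^{d-1})$. At the node $\cos k_*=\frac34$ we have $\omega=2$ and $v=\sqrt7/2$. For every $T$ and $W$, therefore,

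$$
\kappa(\tau)\ \ge\ \mathrm{const}\cdot\tau^{(d-2)/(d-1)}\qquad(\tau\ge1). \tag{10}
$$

For $d=3$ this is a deterministic, gapped $\phi^4$ or FK chain whose conductivity grows at least as $\tau^{1/2}$. As $d$ increases, the exponent approaches the ballistic value one.

No normal mode of a finite ring escapes the anharmonic force in this example. For $\epsilon\neq0$ the matrix $D(k)$ is tridiagonal with nonzero off-diagonal entries, so each eigenvector has a nonzero $z$ component. The value $\epsilon=0$ is never attained on a finite ring, because $k_*/\pi$ is irrational.

**Systems with Bulk Noise.** From here on $\nu>0$, $d=2$ and $B=B_0+b\Lambda$ with constants $B_0,b>0$. The coupling $C$ is any polynomial in $\Lambda$, with symbol $c(k)$. We take $\lambda\le1$. The signs $\lesssim$ and $\asymp$ hide positive constants independent of $N$ and $\lambda$. Put $S=\Lambda^\sharp$, so that $(Sf)_x=f_{x-1}-f_{x+1}$.

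We need two estimates, valid for both boundary conditions:

$$
\mathrm{cost}\big(J-\tfrac b2\,u\cdot SY\big)\lesssim N, \tag{11}
$$

$$
\mathrm{cost}(u\cdot RCY)\lesssim\|R\|_{HS}^2\qquad\text{for every real matrix }R. \tag{12}
$$

Here $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm.

The only properties of $W$ used in proving them are $\langle|z|^2\rangle\lesssim N$ and $\langle W''(z_x)^2\rangle\lesssim1$. The quadratic part of $\Phi$ is at least $a|z|^2/2$. For even convex $W$, the Brascamp–Lieb inequality [12] then bounds all moments of $z_x$ by those of a centred Gaussian of variance $T/a$. For the FK type the second bound is trivial, and the first follows from $\langle z\cdot G\rangle=NT$. Writing $\Phi''$ for the Hessian, it follows that $\langle GG^T\rangle=T\langle\Phi''\rangle$ and $\langle(\Phi'')^2\rangle$ have bounded operator norms.

To prove (11), substitute $y=Y-Ez$ in (3):

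$$
J=\tfrac b2\,u\cdot SY+u\cdot R_0z+w\cdot(R_1Y+R_2z),
$$

where $R_0,R_1,R_2$ have bounded operator norms. By (6),

$$
u\cdot R_0z=\mathcal A(Y\cdot R_0z)-w\cdot ER_0z-Y\cdot R_0w .
$$

The function $Y\cdot R_0z$ is annihilated by $\mathcal N$, and the remaining terms are linear in $w$. All have mean square $\lesssim N$, so (7) gives (11).

To prove (12), note that $\mathcal AG=\Phi''w$. Then (6) yields

$$
u\cdot RCY=-\mathcal A\big(u\cdot Rw+Y\cdot RG\big)-Y\cdot BRw+w\cdot ERG+Y\cdot R\Phi''w .
$$

The anharmonic force now appears only inside a time derivative and in terms linear in $w$. By independence and the moment bounds, each of the five bilinear forms has mean square $\lesssim\|R\|_{HS}^2$. The first two have $\|\cdot\|_+^2\lesssim\|R\|_{HS}^2$, and (7) applies to the last three. This proves (12).

On the ring, put $h=\lambda/(\lambda+C^2)$ and $g=C/(\lambda+C^2)$, so that $h+gC=1$. Split

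$$
u\cdot SY=u\cdot ShY+u\cdot SgCY .
$$

The first term has cost at most $\lambda^{-1}$ times its mean square, and (12) applies to the second. Hence

$$
I\lesssim N+\lambda^{-1}\|Sh\|_{HS}^2+\|Sg\|_{HS}^2=N+\sum_k\frac{4\sin^2k}{\lambda+c(k)^2}.
$$

The sum is at least of order $N$. Together with (8), this gives

$$
\boxed{\ \kappa(\tau)\asymp\int_{-\pi}^{\pi}\frac{\sin^2k\;dk}{1/\tau+c(k)^2}\qquad(\tau\ge1).\ } \tag{13}
$$

The same holds with $\limsup$ in place of $\liminf$ in the definition of $\kappa(\tau)$. So the Debye formula is correct up to constants at any anharmonicity, provided the scattering rate is taken to be $c(k)^2$.

**Systems between Heat Baths.** We finally turn to the length dependence, with fixed ends and Langevin baths. The linear-response conductance is given by the open-system Green–Kubo formula [13], which we adopt as its definition. Multiplying by $N-1$ gives the conductivity

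$$
\kappa_N=\lim_{\lambda\to0}\frac{I(\lambda)}{(N-1)T^2}.
$$

Our bounds hold for every limit point, so existence of the limit is not needed. Let $k_j=\pi j/(N+1)$, $\sigma_j=\sin k_j$ and $c_j=c(k_j)$. We prove that for all large $N$

$$
\boxed{\ \sum_{j=1}^N\frac{\sigma_j^2}{1+Nc_j^2}\ \lesssim\ \kappa_N\ \lesssim\ \sum_{j=1}^N\frac{\sigma_j^2}{\sigma_j+Nc_j^2}.\ } \tag{14}
$$

The normalized eigenvectors of $\Lambda$ are $\xi_j(x)=\sqrt{2/(N+1)}\,\sin k_jx$. Let $\delta_x$ be the unit vector at site $x$, and put $\theta_1=1$, $\theta_N=-1$. Direct calculation gives

$$
|S\xi_j|^2=4\sigma_j^2\,\frac{N-1}{N+1},\qquad [\Lambda,S]=-2\sum_{i=1,N}\theta_i\,\delta_i\delta_i^T. \tag{15}
$$

For any function $h$ of $\Lambda$, with eigenvalues $h_j$, we also have

$$
|h\delta_x|^2\lesssim\frac1N\sum_jh_j^2\sigma_j^2\qquad(x=1,2,N-1,N). \tag{16}
$$

Below, norms $\|\cdot\|_+$ are evaluated in the limit $\lambda\to0$ at fixed $N$. For $\varphi$ independent of $w$, this limit is $\|\varphi\|_+^2=\gamma T\sum_{i=1,N}\langle(\partial_{u_i}\varphi)^2\rangle$.

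*Upper bound.* Let $h$ and $g$ be the functions of $\Lambda$ with eigenvalues

$$
h_j=\frac{\sigma_j}{\sigma_j+Nc_j^2},\qquad g_j=\frac{Nc_j}{\sigma_j+Nc_j^2}.
$$

Again $h+gC=1$. By (12) and (15), $\mathrm{cost}(u\cdot SgCY)\lesssim\sum_jg_j^2\sigma_j^2$.

For the remaining term $u\cdot ShY$ we use the first spatial moment of the filtered energy. Put

$$
M=b^{-1}(Xh+hX),\qquad \widetilde M=MB+Sh .
$$

Since $[B,M]=Sh+hS$ and $S^T=-S$, both matrices are symmetric. For $\varphi=\frac12u\cdot Mu+\frac12Y\cdot\widetilde MY$, Eq. (6) gives

$$
u\cdot ShY=\mathcal A\varphi-Y\cdot\widetilde MEw .
$$

We have $|M\delta_i|\lesssim N|h\delta_i|$ for $i=1,N$. So (16) gives $\|\varphi\|_+^2\lesssim N\sum_jh_j^2\sigma_j^2$.

Next, $\widetilde ME=MC+ShE$ and $bMC=XhC+hCX-hC^\sharp$. The matrix $C^\sharp$ is a fixed linear combination of products $\Lambda^lS\Lambda^{l'}$, so $\|hC^\sharp\|_{HS}\lesssim\|Sh\|_{HS}$. Thus

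$$
\|\widetilde ME\|_{HS}^2\lesssim\sum_j\big(N^2h_j^2c_j^2+h_j^2\sigma_j^2\big).
$$

Collecting terms with (5), (7) and (11),

$$
\limsup_{\lambda\to0}I\ \lesssim\ N+\sum_j\big(Nh_j^2\sigma_j^2+N^2h_j^2c_j^2+g_j^2\sigma_j^2\big)\ \lesssim\ N+N\sum_j\frac{\sigma_j^2}{\sigma_j+Nc_j^2}.
$$

The last sum is bounded below by a positive constant, so the upper bound in (14) follows.

*Lower bound.* Our test function is a frequency-filtered version of the antisymmetric position–momentum covariance of the harmonic chain [14]. Now take

$$
h=(1+NC^2)^{-1},\qquad Z=\sum_jh_j\sigma_j^2\gtrsim1,\qquad P=Sh+hS,\qquad \eta_i=B^{-1}h\delta_i .
$$

Since $P$ is antisymmetric, (6) and (15) give

$$
\mathcal A(u\cdot PY)=u\cdot PEw+2b\sum_{i=1,N}\theta_i\,Y_i\,(hY)_i .
$$

The boundary term is cancelled by choosing

$$
\varphi=u\cdot PY+2b\sum_{i=1,N}\theta_i\,Y_i\,(\eta_i\cdot u),
$$

for which

$$
\mathcal A\varphi=u\cdot PEw+2b\sum_{i=1,N}\theta_i\,\big(u_i+(Ew)_i\big)(\eta_i\cdot u). \tag{17}
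$$

Each contribution to the denominator of (4) is $\lesssim Z/N$:

1. By (16), $|P\delta_i|^2+|\eta_i|^2\lesssim Z/N$. Hence $\|\varphi\|_+^2\lesssim Z/N$.

2. Write $PC=ShC+hCS+h[S,C]$. The first two terms have squared Hilbert–Schmidt norm at most $4\sum_jh_j^2c_j^2\sigma_j^2\le4Z/N$. By (15), $[S,C]$ is a fixed linear combination of matrices $\Lambda^l\delta_i\delta_i^T\Lambda^{l'}$. So (16) gives $\|h[S,C]\|_{HS}^2\lesssim Z/N$. By (7), the terms of (17) that are linear in $w$ have $\|\cdot\|_-^2\lesssim Z/N$.

3. The means $\langle u_i(\eta_i\cdot u)\rangle=T(B^{-1}h)_{ii}$ are equal for $i=1$ and $i=N$ by reflection symmetry, so they cancel in (17). With its mean removed, $u_i(\eta_i\cdot u)$ has zero average over $u_i$. The bath acting on $u_i$ has spectral gap $\gamma$. Hence this term has $\|\cdot\|_-^2\lesssim|\eta_i|^2\lesssim Z/N$.

In the numerator of (4), only the term $\frac b2u\cdot SY$ of $J$ contributes:

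$$
\langle J\varphi\rangle=\tfrac b2T^2\big[\mathrm{tr}(S^TShB^{-1})+\mathrm{tr}(S^ThS\,B^{-1})\big]+O\big(\sqrt{Z/N}\big).
$$

The first trace is $\gtrsim Z$ by (15). The second is nonnegative, being the trace of a product of two nonnegative matrices. So $\langle J\varphi\rangle\gtrsim Z$ for large $N$, and (4) gives $\liminf_{\lambda\to0}I\gtrsim NZ$. This completes the proof of (14).

The sums in (14) are elementary. They show that **$\kappa_N$ is bounded if and only if $c(k)$ has no zero in $[0,\pi]$**, in which case $\kappa_N\asymp1$. If $c$ has zeros, all inside $(0,\pi)$ and of highest order $m$, both sums have the same order and

$$
\kappa_N\asymp N^{1-1/(2m)}.
$$

Unless $c$ vanishes identically, $\kappa_N=o(N)$, so the divergence does not come from a ballistic channel.

For the nearest-neighbour lattice (2), $c(k)=A_{12}+2K_{12}(1-\cos k)$. Let $K_{12}\neq0$ and $\rho=-A_{12}/K_{12}$. For all $T,\gamma,\nu>0$ and every admissible $W$, Eqs. (13) and (14) give:

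| Coupling | $\kappa(\tau)$ | $\kappa_N$ |
|---|---|---|
| $\rho<0$ or $\rho>4$ | $\asymp1$ | $\asymp1$ |
| $0<\rho<4$ | $\asymp\tau^{1/2}$ | $\asymp N^{1/2}$ |
| $\rho=0$ or $\rho=4$ | $\asymp\tau^{1/4}$ | $N^{1/4}\lesssim\kappa_N\lesssim N^{1/3}$ |

The spectrum is gapped in all three rows. The second row is an open set of parameters, and it contains the example (9) with $d=2$.

In summary, an on-site potential and a phonon gap do not imply Fourier's law. In the lattices (1), conduction is anomalous when a propagating phonon of the harmonic subsystem has a node, of order at least two in the deterministic case and of any order with flips. For two components with flips, the absence of nodes is both necessary and sufficient for a bounded conductivity.

These results have limits. They concern linear response and require a harmonic subsystem, so they leave the scalar $\phi^4$, FK and Fermi–Pasta–Ulam chains open. Without flips we prove only lower bounds, and the higher-order nodes they need require tuned parameters. The length exponent for a node at the band edge is bounded but not determined.
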